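# A short proof of rigidity for asymptotically flat graphs with non-negative Ollivier curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua, Münch and Zhang proved that an asymptotically flat graph with non-negative Ollivier Ricci curvature is the standard grid $\mathbb Z^n$. We give a short proof that uses only the definition of the curvature, the minimum principle and a double count.

## 1. The theorem

Let $G=(V,E,w)$ be a connected, locally finite, simple graph with symmetric edge weights $w>0$ and combinatorial distance $d$. Its Laplacian is
$$\Delta f(x)=\sum_{y\sim x}w(x,y)\,\big(f(y)-f(x)\big).$$
As in [HMZ], we use the Ollivier curvature [O, LLY] in the form given by Münch and Wojciechowski [MW]. For an edge $x\sim y$,
$$\kappa(x,y)=\inf_f\ \big(\Delta f(x)-\Delta f(y)\big),$$
where $f$ ranges over the functions on $B_1(x)\cup B_1(y)$ that are 1-Lipschitz for $d$ and satisfy $f(y)=f(x)+1$. So if $\kappa\ge0$ on every edge, then every 1-Lipschitz $f:V\to\mathbb R$ satisfies
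$$x\sim y,\quad f(y)=f(x)+1\qquad\Longrightarrow\qquad \Delta f(y)\le\Delta f(x).\tag{C}$$
The *standard grid* is the nearest-neighbour graph on $\mathbb Z^n$ with all weights equal to $1$.

**Theorem.** *Let $n\ge2$. Suppose that*

* **(A)** *there are finite sets $K\subset V$ and $Q\subset\mathbb Z^n$ such that the subgraphs induced on $V\setminus K$ and $\mathbb Z^n\setminus Q$ are isomorphic as unweighted graphs;*
* **(B)** *the edge weights tend to $1$ at infinity.*

*If $\kappa\ge0$ on every edge, then $G$ is isomorphic, as a weighted graph, to the standard grid.*

An *asymptotically flat* graph in the sense of [HMZ] satisfies (A), (B) and some further conditions that we do not need. The Theorem therefore contains the main result of that paper, [HMZ, Theorem 1.10].

### Previous work

The result is due to Hua, Münch and Zhang, and to my knowledge theirs is the only proof in the literature. It has four parts.

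1. An explicit curvature formula for weighted grids shows that $w=1$ outside a finite set.
2. Tubes are cut out of $G$ in the axis and diagonal directions. A case analysis shows that cutting preserves non-negative curvature.
3. Hua and Münch's theory of two-ended graphs ("salamis") [HM] is applied to each tube. Its existence and uniqueness theorems for Lipschitz harmonic functions, which rest on a variational principle, produce a coordinate map $V\to\mathbb Z^n$.
4. This map is shown to be an isomorphism by induction over cubical shells, with a second, lexicographic induction inside each shell.

The Riemannian analogue follows from the rigidity case of the Bishop–Gromov inequality. Polynomial volume growth is now known for unweighted bounded-degree graphs of non-negative curvature [BCH]. That estimate holds up to a multiplicative constant and does not supply such a rigidity statement.

### What is new

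The proof below needs no curvature formula, no tubes, no result from [HM] and no induction over shells. Two arguments replace them.

* **Parts 1–3.** We work on $G$ itself, with the signed distances to two opposite half-spaces. Their sum is superharmonic, integer-valued and bounded below, hence constant.
* **Part 4.** One test function shows that every vertex sends total weight exactly $1$ in each coordinate direction. Double counting then shows that all fibres of the coordinate map have the same size.

The plan of building harmonic coordinates, and of using diagonal directions to exclude diagonal edges, is from [HMZ]. Our signed distances are half-space versions of the extremal Lipschitz extensions of [HM], where (C) is also used to propagate the sign of a Laplacian. Adding two opposite superharmonic functions is the device of Cheeger and Gromoll [CG].

Section 2 is the complete proof. Section 3 contains complements that the proof does not use.

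## 2. Proof of the Theorem

Write $|x|=\sum_i|x_i|$ and $U=\{\pm e_1,\dots,\pm e_n\}$. Identify $V\setminus K$ with $\mathbb Z^n\setminus Q$. Since $K$ and $Q$ have only finitely many neighbours, there is an integer $L\ge1$ such that

> $(*)$ every $x\in\mathbb Z^n$ with $|x|\ge L$ is a vertex of $G$, and its neighbours in $G$ are exactly the points $x+e$, $e\in U$.

The set $\Omega=\{x\in\mathbb Z^n:|x|\ge3L\}$ contains all but finitely many vertices of $G$.

We use the *minimum principle*: if $\Delta g\le0$ on $V$ and $g$ attains its minimum, then $g$ is constant. Indeed, every neighbour of a minimum point is then a minimum point.

### Step 1. Linear functions extend harmonically

**Lemma.** *For each non-zero $a\in\{-1,0,1\}^n$ there is a harmonic, 1-Lipschitz function $f_a:V\to\mathbb Z$ such that $f_a(x)=a\cdot x$ on $\Omega$, and every vertex $x$ has a neighbour $y$ with $f_a(y)=f_a(x)-1$.*

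*Proof.* Let $H_a=\{x\in\mathbb Z^n: a\cdot x\le-L\}$. Its points satisfy $|x|\ge L$, so $(*)$ applies to them. Define
$$f_a(x)=\begin{cases}a\cdot x,& x\in H_a,\\ d(x,H_a)-L,& x\in V\setminus H_a.\end{cases}$$
If $x\in H_a$ has a neighbour outside $H_a$, then $a\cdot x=-L$ by $(*)$, so the two formulas agree at $x$. Hence $f_a$ changes by at most $1$ along every edge, and so is 1-Lipschitz.

From any vertex we can lower $f_a$ by $1$ in one step. Outside $H_a$, follow a shortest path to $H_a$. Inside $H_a$, add a vector $e\in U$ with $a\cdot e=-1$.

*The function $f_a$ is superharmonic.* Given $x_0\in V$, choose a path $x_0,x_1,x_2,\dots$ with $f_a(x_k)=f_a(x_0)-k$. For large $k$ we have $f_a(x_k)<-L$, so $x_k$ and its neighbours lie in $H_a$. By (C) and (B),
$$\Delta f_a(x_0)\le\Delta f_a(x_k)=\sum_{i=1}^n a_i\big(w(x_k,x_k+e_i)-w(x_k,x_k-e_i)\big)\longrightarrow0\qquad(k\to\infty).$$

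*The function $f_a$ is harmonic.* Put $g=f_a+f_{-a}$, and note that $H_a$ and $H_{-a}$ are disjoint. If $x\notin H_{-a}$, let $y$ be a point of $H_{-a}$ nearest to $x$. Then $y\notin H_a$, so
$$g(x)=f_a(x)+d(x,y)-L\ \ge\ f_a(y)-L\ \ge\ -2L.$$
By symmetry the same bound holds if $x\notin H_a$, so it holds everywhere. Being integer-valued, $g$ attains its minimum. Since $\Delta g\le0$, it is constant. Thus the non-positive functions $\Delta f_a$ and $\Delta f_{-a}$ have sum zero, and both vanish.

*The values on $\Omega$.* Let $x\in\Omega$ with $|a\cdot x|<L$. By $(*)$, the walks of length at most $2L$ starting at $x$ are the same in $G$ as in $\mathbb Z^n$. In $\mathbb Z^n$ the distance from $x$ to $H_{\pm a}$ is $L\pm a\cdot x<2L$. The same therefore holds in $G$, which gives $f_{\pm a}(x)=\pm a\cdot x$.

Such points $x$ exist because $n\ge2$, so the constant $g$ is $0$. Every other point of $\Omega$ lies in $H_a$ or in $H_{-a}$. On $H_a$ we have $f_a(x)=a\cdot x$ by definition, and on $H_{-a}$ we have $f_a(x)=-f_{-a}(x)=a\cdot x$. $\square$

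### Step 2. Coordinates

Let $h=(f_{e_1},\dots,f_{e_n}):V\to\mathbb Z^n$. This map is the identity on $\Omega$. For each $a$ as in the Lemma, $f_a-a\cdot h$ is harmonic and finitely supported. By the minimum principle,
$$f_a=a\cdot h.$$
For an edge $x\sim y$ we get
$$|h(y)-h(x)|=\max_{a\in\{\pm1\}^n}\big(f_a(y)-f_a(x)\big)\le1,$$
that is,
$$h(y)-h(x)\in U\cup\{0\}.\tag{1}$$
For $e\in U$, a step that lowers $f_{-e}$ by $1$ raises $e\cdot h$ by $1$. So the Lemma and (1) show that
$$\text{every vertex $x$ has a neighbour $y$ with } h(y)=h(x)+e.\tag{2}$$

### Step 3. Each vertex sends weight 1 in each direction

For $x\in V$ and $e\in U$ put
$$W_e(x)=\sum_{y\sim x,\ h(y)=h(x)+e}w(x,y).$$
We claim that $W_e(x)=1$.

Choose $u\in U$ orthogonal to $e$, which is possible since $n\ge2$. By (2), there is a two-sided path $(x_k)_{k\in\mathbb Z}$ with $x_0=x$ and $h(x_k)=h(x)+ku$. Consider
$$F(y)=u\cdot h(y)+\max\{0,\ e\cdot(h(y)-h(x))\}.$$
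By (1), along any edge at most one of the two summands changes, and it changes by at most $1$. So $F$ is 1-Lipschitz. Also $F(x_{k+1})=F(x_k)+1$.

The first summand is harmonic. The second vanishes at $x_k$, equals $1$ at the neighbours $y$ of $x_k$ with $h(y)=h(x_k)+e$, and vanishes at its other neighbours. Therefore
$$\Delta F(x_k)=W_e(x_k).$$
By (C), this sequence is non-increasing in $k$.

For large $|k|$, the vertex $x_k$ and its neighbours lie in $\Omega$, so $W_e(x_k)=w(x_k,x_k+e)$. By (B), the sequence tends to $1$ both as $k\to+\infty$ and as $k\to-\infty$. Being monotone, it is identically $1$. This proves the claim.

### Step 4. Double counting

For $z\in\mathbb Z^n$ let $N(z)$ be the number of vertices in $h^{-1}(z)$. Since $h$ is the identity on $\Omega$ and $V\setminus\Omega$ is finite, $N(z)$ is always finite, and it equals $1$ for all but finitely many $z$.

Compute the total weight of the edges between $h^{-1}(z)$ and $h^{-1}(z+e)$ from each side. By Step 3,
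$$N(z)=\sum_{x\in h^{-1}(z)}W_e(x)=\sum_{y\in h^{-1}(z+e)}W_{-e}(y)=N(z+e).$$
So $N\equiv1$, and $h$ is a bijection. By (1) and (2) it is a graph isomorphism onto $\mathbb Z^n$. By Step 3 every edge has weight $1$. $\blacksquare$

## 3. Complements

### 3.1. Vertex weights

Let $m:V\to(0,\infty)$ tend to $1$ at infinity, and define $\kappa$ using $m^{-1}\Delta$ in place of $\Delta$. Assume (A), (B) and $\kappa\ge0$.

Steps 1 and 2 are unchanged, and Step 3 gives $W_e(x)=m(x)$. The double count shows that all fibres of $h$ have the same total $m$-weight. This common value is $1$, since $m\to1$.

Consequently, *if $m>\frac12$ everywhere, then $m\equiv1$ and $G$ is the standard grid.* The constant $\frac12$ is sharp: [HMZ, Example 5.1] splits one vertex of $\mathbb Z^2$ into two vertices of weight $\frac12$ while keeping $\kappa\ge0$.

### 3.2. Dropping (B)

It is remarked in [HMZ, Remark 3.6] that without (B) one still obtains a grid, with weights depending only on the direction. This also follows from our proof.

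Consider a lattice line $x_k=x+ku$, with $u\in U$, that avoids a fixed large cube centred at the origin. Distances within $B_1(x_k)\cup B_1(x_{k+1})$ are then lattice distances. So every 1-Lipschitz function on $\mathbb Z^n$ that increases by $1$ from $x_k$ to $x_{k+1}$ is a test function for $\kappa(x_k,x_{k+1})$.

The function $y\mapsto u\cdot y$ shows that $k\mapsto w(x_k,x_{k+1})$ is concave on $\mathbb Z$. Being positive, it is constant. For $e\in U$ orthogonal to $u$, the two functions
$$y\mapsto u\cdot y\pm\max\{0,\ e\cdot(y-x)\}\tag{3}$$
then show that $w(x_k,x_k+e)$ is constant too.

Any two points outside the cube are joined by a chain of such lines. Hence all but finitely many edges in direction $e_i$ have the same weight $c_i>0$. Section 2 now applies with one change: Step 3 gives $W_{\pm e_i}\equiv c_i$, and the factor $c_i$ cancels in Step 4.

### 3.3. The positive mass theorem on grids

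For completeness we also recover [HMZ, Theorem 1.7]. There the graph is assumed to be $\mathbb Z^n$, but only the scalar curvature $R(x)=\sum_{y\sim x}\kappa(x,y)$ is assumed non-negative. Put $Q_r=\{-r,\dots,r\}^n$ and
$$\operatorname{Abs}(x)=\sum_{e,u\in U,\ e\perp u}|w(x,x+e)-w(x+u,x+u+e)|,$$
$$M_r=\sum_{x\in Q_r,\ e\in U,\ x+e\notin Q_r}\big(w(x,x+e)-w(x+e,x+2e)\big).$$
In [HMZ], asymptotic flatness includes the condition $\operatorname{Abs}(x)=O(|x|^{-p})$ for some $p>n$, and the mass is $(2^nn)^{-1}\lim_{r\to\infty}M_r$. Their theorem states that $R\ge0$ implies non-negative mass, with zero mass exactly when $w\equiv1$. In fact this decay rate already forces the mass to vanish.

**Proposition.** *Let $w$ be an edge weight on $\mathbb Z^n$, $n\ge2$, with $w\to1$ at infinity and $\operatorname{Abs}(x)=O(|x|^{-p})$ for some $p>n$. Then $M_r\to0$. If also $R\ge0$, then $w\equiv1$.*

*Proof.* Given $x$ and $e\in U$, choose $u\in U$ orthogonal to $e$ with $u\cdot x\ge0$. Then $|x+ku|=|x|+k$ for $k\ge0$, so
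$$|w(x,x+e)-1|\le\sum_{k\ge0}\operatorname{Abs}(x+ku)=O(|x|^{1-p}).\tag{4}$$
The sum $M_r$ has $O(r^{n-1})$ terms, so $M_r=O(r^{n-p})\to0$.

For the second assertion we sum curvature over cubes, as in [HMZ]. For $u\in U$ put
$$D_u(x)=w(x,x+u)-w(x,x-u),\qquad \delta(x,u)=D_u(x)-D_u(x+u)-\kappa(x,x+u).$$
The test functions (3) give
$$\delta(x,u)\ge|w(x,x+e)-w(x+u,x+u+e)|\qquad\text{for all } e\in U,\ e\perp u.\tag{5}$$
If $R\ge0$, then telescoping and (4) give
$$\sum_{x\in Q_r}\sum_{u\in U}\delta(x,u)\le\sum_{u\in U}\sum_{x\in Q_r}\big(D_u(x)-D_u(x+u)\big)=O(r^{n-p})\longrightarrow0.$$
Since $\delta\ge0$, it follows that $\delta\equiv0$. By (5), $w(x,x+e)$ is constant as $x$ moves along a lattice line orthogonal to $e$. It therefore equals its limit $1$. $\square$

## References

[BCH] S. Bai, H. Cheng, B. Hua, *Bounded-degree graphs with nonnegative Ollivier–Ricci curvature have polynomial volume growth*, arXiv:2612.08697.

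[CG] J. Cheeger, D. Gromoll, *The splitting theorem for manifolds of nonnegative Ricci curvature*, J. Differential Geom. 6 (1971), 119–128.

[HM] B. Hua, F. Münch, *Every salami has two ends*, J. Reine Angew. Math. 821 (2025), 291–321; arXiv:2105.11887.

[HMZ] B. Hua, F. Münch, H. Zhang, *Some variants of discrete positive mass theorems on graphs*, arXiv:2307.08334. Numbering refers to the version dated 30 January 2024.

[LLY] Y. Lin, L. Lu, S.-T. Yau, *Ricci curvature of graphs*, Tohoku Math. J. (2) 63 (2011), 605–627.

[MW] F. Münch, R. K. Wojciechowski, *Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds*, Adv. Math. 356 (2019), 106759.

[O] Y. Ollivier, *Ricci curvature of Markov chains on metric spaces*, J. Funct. Anal. 256 (2009), 810–864.
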